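\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{proposition}{Proposition}
\newtheorem{definition}{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{fact}{Fact}
\newtheorem{claim}{Claim}
\numberwithin{proposition}{section}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\bX}{\overline{X}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\blank}{{\circ}}
\newcommand{\spc}{{*}}

\title{Centralizers of Finite-Rank Homeomorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Hill's notion of a rank-1 homeomorphism of a Polish space to every finite rank $r$. We show that the powers of a transitive, non-degenerate rank-$r$ homeomorphism have index at most $r$ in its centralizer, provided that the space is compact, or that its natural compactification is not minimal, or that this compactification has no nontrivial syndetically proximal pair. The bound is attained for every $r$. For $r=1$ the proviso always holds, and we recover Hill's theorem. For $r=2$ it cannot be dropped, even under weak mixing.
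\end{abstract}

\maketitle

\section{Introduction}

For a homeomorphism $f$ of a Polish space $X$, let $C(f)$ be the centralizer of $f$ in Homeo$(X)$, and let $\ang f$ be the group of powers of $f$. In ergodic theory, low rank tends to force a small centralizer. King \cite{King} proved that the centralizer of a rank-1 transformation is the weak closure of its powers. For a mixing transformation of finite rank, the powers have finite index in the centralizer \cite{KT}. Hill \cite{Hill} introduced rank-1 homeomorphisms and proved a topological counterpart of King's theorem.

\begin{theorem}[Hill, 2012]
\label{hill}
If a rank-1 homeomorphism $f$ of a Polish space has a non-repeating tower representation, then $C(f)=\ang f$.
\end{theorem}

The rank-1 theory was developed further in \cite{GH, Dan}. In higher rank, the results known to us concern minimal subshifts. Donoso, Durand, Maass and Petite \cite{DDMP16} showed that the index $[C(f):\ang f]$ of a minimal subshift is bounded by its number of asymptotic classes. In \cite{DDMP21} they proved that in topological rank 2 there is just one class, so that the centralizer is trivial. Espinoza and Maass \cite{EM} proved that an everywhere growing $S$-adic subshift of alphabet rank $K$ has at most $122K^7$ asymptotic classes, which bounds the index in the minimal case. Espinoza \cite{Esp} proved that a factor map from a minimal subshift of topological rank $K$ onto an aperiodic subshift is almost $k$-to-1 for some $k\le K$, which bounds the order of a finite group of automorphisms. For the asymptotic orbits of primitive substitutions, see the earlier work \cite{BDH}.

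We work with a notion of rank $r$ that covers Hill's homeomorphisms, all the systems just mentioned, and the subshifts of finite spacer rank of \cite{spacer}. Our main result, Theorem \ref{main}, is the inequality
$$[C(f):\ang f]\le r .$$
It holds for all transitive, non-degenerate rank-$r$ homeomorphisms of compact spaces, and for two large classes of homeomorphisms of arbitrary Polish spaces. It contains Theorem \ref{hill}, and it is optimal for every $r$. In particular, the index is at most $K$ for a transitive subshift of alphabet rank $K$ or of spacer rank $K$, whether minimal or not. For minimal subshifts we replace $122K^7$ by $2K$, counting both time directions together. In topological rank $K\ge2$ we obtain the bound $K-1$, both for the index and for the number of classes in each direction. All these constants are optimal.

One would most like the inequality to hold on every Polish space with no further hypothesis, as it does for $r=1$. We show that this is false already for $r=2$: there is a minimal, weakly mixing rank-2 homeomorphism with uncountable centralizer. We do not describe the centralizer in the case that Theorem \ref{main} excludes. In particular, we leave open whether some form of King's theorem survives there.

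The idea of letting the centralizer act on asymptotic classes is taken from \cite{DDMP16}. Hill treats bounded and unbounded spacers separately, and our division into minimal and non-minimal compactifications parallels his. The main new step counts asymptotic classes by linear algebra over the field of Laurent series. Encodings of words by polynomials and formal series were used for other purposes in \cite{Saarela, KS}. Our rank-2 example is in the spirit of the uniformly rigid, weakly mixing systems of \cite{GM}.

\section{Preliminaries}

A homeomorphism $f$ is {\em transitive} if for all nonempty open $U,V$ some $f^i(U)$ meets $V$, and {\em weakly mixing} if $f\times f$ is transitive. It is {\em minimal} if all orbits are dense. The left shift is denoted by $\sigma$. If $\cP$ is a partition of $X$, the {\em $\cP$-name} of $x$ is the sequence whose $i$-th letter, for $i\in\Z$, is the element of $\cP$ containing $f^i(x)$.

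\begin{definition}
Let $f$ be a homeomorphism of a Polish space $X$. A {\em rank-$r$ representation} of $f$ consists of finite clopen partitions $\cP_0,\cP_1,\dots$, each refining the previous one, sets $L_0\supseteq L_1\supseteq\cdots$, with $L_n$ empty or an element of $\cP_n$, and words $W_{n,1},\dots,W_{n,r}$ over the alphabet $\cP_n$, such that:
\begin{enumerate}
\item the images under powers of $f$ of the elements of the $\cP_n$ generate the topology of $X$;
\item $\min_a|W_{n,a}|\to\infty$ as $n\to\infty$; and
\item every $\cP_n$-name is a concatenation of copies of $W_{n,1},\dots,W_{n,r}$ and of the letter $L_n$.
\end{enumerate}
\end{definition}

We call $L_n$ the {\em spacer} of stage $n$, and a concatenation as in (3) a {\em stage-$n$ decomposition}. Decompositions need not be unique. For $m\ge n$, a word over $\cP_m$ projects to a word over $\cP_n$, and spacers project to spacers. We use these projections without comment. Passing to a subsequence of the stages gives another representation. The definition covers the following systems.

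\begin{itemize}
\item A rank-1 homeomorphism in the sense of \cite{Hill}. Take $\cP_n$ to consist of the levels of the stage-$n$ tower and its leftover piece $L_n$. Such a homeomorphism is transitive, by \cite[Propositions 3.1 and 3.2]{Hill}.
\item A subshift whose points are, for every $k$, concatenations of $r$ words of length at least $k$ and, possibly, of one fixed spacer letter. Take every $\cP_n$ to be the partition by the letter at coordinate $0$. Everywhere growing $S$-adic subshifts of alphabet rank $r$ and subshifts of spacer rank $r$ are of this kind.
\item A minimal Cantor system of {\em topological rank} $K$. Here $K$ is the least integer for which there are nested clopen Kakutani--Rokhlin partitions with at most $K$ columns that generate the topology and whose bases shrink to a point \cite{DDMP21}. Take these partitions, with $r=K$ and $L_n=\emptyset$.
\end{itemize}

Sending a point to its sequence of names embeds $X$ in $\prod_n\cP_n^\Z$. Let $\bX$ be the closure of the image. We write $f$ also for the shift on $\bX$, and we let $X_n\subseteq\cP_n^\Z$ be the subshift of stage-$n$ names of points of $\bX$. Condition (3) holds in $\bX$ by compactness. If $X$ is compact, then $\bX=X$. For transitive $f$, exactly one of the following happens.

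\begin{enumerate}
\item Every $X_n$ is finite. Then $\bX$ is an odometer or a single periodic orbit, and we call the representation {\em repeating}. In the other two cases it is {\em non-repeating}. A tower representation that is non-repeating in Hill's sense has $X_0$ infinite.
\item Some $X_n$ is infinite and $\bX$ is minimal.
\item The system $\bX$ is not minimal.
\end{enumerate}

Points $x,y\in\bX$ are {\em syndetically proximal} if every nonempty closed invariant subset of the orbit closure of $(x,y)$ meets the diagonal. We can now state the main theorem.

\begin{theorem}
\label{main}
Let $f$ be a transitive homeomorphism of a Polish space $X$ with a non-repeating rank-$r$ representation. Then $[C(f):\ang f]\le r$ whenever one of the following holds:
\begin{enumerate}
\item[(a)] $X$ is compact;
\item[(b)] $\bX$ is not minimal;
\item[(c)] no two distinct points of $\bX$ are syndetically proximal;
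\item[(d)] $r=1$.
\end{enumerate}
\end{theorem}

Points $x,y\in\bX$ are {\em backward asymptotic} if, at each stage, their names agree at all sufficiently negative coordinates. We put $x$ and $y$ in the same {\em backward class} if $x$ is backward asymptotic to some $f^j(y)$. A class is {\em nontrivial} if it is not a single orbit, and $N^-$ denotes the number of nontrivial backward classes. Forward classes and $N^+$ are defined symmetrically. We use the same terms for sequences and subshifts.

\begin{theorem}
\label{classes}
Let $f$ be a minimal homeomorphism of a compact space with a non-repeating rank-$r$ representation. Then
$$[C(f):\ang f]\le\min(N^-,N^+)\quad\text{and}\quad N^-+N^+\le 2r.$$
If the system has topological rank $K\ge2$, then $N^-$, $N^+$ and $[C(f):\ang f]$ are all at most $K-1$.
\end{theorem}

\begin{theorem}
\label{sharp}
\begin{enumerate}
\item The bound $r$ of Theorem \ref{main} is attained for every $r$ in each of the cases (a), (b) and (c). The bounds $2r$ and $K-1$ of Theorem \ref{classes} are attained for every $r$ and every $K\ge2$.
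\item There is a minimal, weakly mixing homeomorphism of a Polish space that has a non-repeating rank-2 representation and an uncountable centralizer.
\end{enumerate}
\end{theorem}

An element $g$ of $C(f)$ need not extend to $\bX$. In place of an extension we use the closure $\Gamma_g$ of its graph in $\bX\times\bX$, which is invariant under $f\times f$. Call $z\in\bX$ {\em backward transitive} if $\{f^i(z):i\le k\}$ is dense for every $k$.

\begin{lemma}
\label{graph}
Let $g\in C(f)$.
\begin{enumerate}
\item If $x\in X$ and $(x,y)\in\Gamma_g$, then $y=g(x)$.
\item If $(z,z')\in\Gamma_g$, the point $z$ is backward transitive, and $z'$ is backward asymptotic to $f^j(z)$, then $g=f^j$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is the continuity of $g$ at $x$. For (2), let $x\in X$ and choose $i_k\to-\infty$ with $f^{i_k}(z)\to x$. Then $f^{i_k}(z')\to f^j(x)$. So $(x,f^j(x))\in\Gamma_g$, and (1) applies.
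\end{proof}

\section{Initial Analysis}

In this section $f$ is transitive with a rank-$r$ representation, $X$ has no isolated points, and $\bX$ is not minimal. Then $\bX$ is transitive and has no isolated points either. So some point of $\bX$ has a dense forward orbit, and every dense orbit visits every nonempty open set infinitely often.

A {\em pattern} is a finite word that occurs in some $X_n$. A {\em cut} of a stage-$m$ decomposition is a place between consecutive coordinates where one of its words $W_{m,a}$ begins or ends. Among any three consecutive cuts there are two that bound a word. This gives the first fact below, and the second is clear.

\begin{fact}
Given a length, for all large $m$ a stage-$m$ decomposition has at most two cuts in any interval of that length.
\end{fact}

\begin{fact}
If a pattern of stage $n\le m$ has a letter other than the spacer, then an occurrence of it that contains no cut of a stage-$m$ decomposition lies inside one word of that decomposition.
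\end{fact}

\begin{proposition}
\label{magic}
There is a pattern $w$, having a letter other than the spacer, such that every point of $\bX$ in whose name $w$ occurs has a dense orbit.
\end{proposition}

\begin{proof}
Pass to a subsequence of the stages so that, for each $a$, each pattern occurs in $W_{m,a}$ either for all large $m$ or for only finitely many $m$. Call $a$ {\em full} if the first alternative holds for every pattern. For each $a$ that is not full, choose a pattern for which the second alternative holds. A dense orbit provides a pattern $v$ that contains all the chosen patterns and a letter other than the spacer. It also provides a pattern $w$ that contains three disjoint occurrences of $v$.

Suppose that $w$ occurs in the name of $z$. By Facts 1 and 2, for all large $m$ one of the three occurrences of $v$ lies inside a word $W_{m,a}$ of a decomposition of $z$. For large $m$ this $a$ must be full. Some full $a$ arises for infinitely many $m$, so every pattern occurs in the names of $z$.
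\end{proof}

Fix such a $w$, and let $B\subseteq\bX$ be the clopen set of points in whose name an occurrence of $w$ ends at coordinate $0$. Call $z\in\bX$ {\em terminal} if its orbit has a last visit to $B$.

\begin{proposition}
\label{terminal}
Every terminal point is backward transitive, and the terminal points lie in at most $r$ backward classes.
\end{proposition}

\begin{proof}
Let $z$ be terminal, so that its orbit is dense. Given a nonempty open set $U$, choose $j$ with $U\cap f^j(B)\ne\emptyset$. The orbit of $z$ visits this intersection infinitely often, and only finitely often at positive times. This proves the first assertion.

Fix a stage-$m$ decomposition of $z$ for each $m$. Pass to a subsequence of the stages along which the sets of cuts converge pointwise. The limit set has at most two elements, by Fact 1. Choose an occurrence of $w$ in $z$ to the left of the limit set. By Fact 2, for large $m$ it lies inside a word $W_{m,a}$ of the decomposition, and the starting position of this word tends to $-\infty$. The last occurrence of $w$ inside this word lies between the chosen occurrence and the last occurrence of $w$ in $z$. So along a further subsequence it ends at a fixed coordinate $e(z)$, and the index $a=a(z)$ is fixed as well.

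Given $r+1$ terminal points, do this for each of them in turn. Two of them, $z$ and $z'$, have the same index $a$. Let $k_m$ be the length of the prefix of $W_{m,a}$ that ends with its last occurrence of $w$. Then $k_m\to\infty$, and the stage-$m$ names of $f^{e(z)}(z)$ and $f^{e(z')}(z')$ agree on $(-k_m,0]$. Hence these two points are backward asymptotic.
\end{proof}

\begin{proposition}
\label{nonminimal}
Under the assumptions of this section, $[C(f):\ang f]\le r$.
\end{proposition}

\begin{proof}
Let $g_0,\dots,g_r\in C(f)$. If $g$ is one of the maps $g_l^{\pm1}$, then $g^{-1}(B\cap X)=U\cap X$ for a nonempty open $U\subseteq\bX$. Every point of the compact set $B$ has a dense orbit, so finitely many translates of $U$ cover $B$. Hence there is a constant $c$ with the following property. For $x\in X$ and $0\le l\le r$, each visit of the orbit of $x$ to $B$ is within time $c$ of a visit of the orbit of $g_l(x)$ to $B$, and conversely.

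Some orbit in $\bX$ is not dense, and therefore misses $B$. So a dense forward orbit makes arbitrarily long excursions from $B$. As $X$ is dense, for each $i$ there is $x_i\in B\cap X$ with $f^j(x_i)\notin B$ for $1\le j\le i$. The orbit of $g_l(x_i)$ then visits $B$ at some time in $[-c,c]$ and at no time in $(c,i-c]$. Along a subsequence, $g_l(x_i)$ converges for each $l$ to a point $z_l$, and $z_l$ is terminal.

By Proposition \ref{terminal}, there are $l\ne l'$ such that $z_l$ and $z_{l'}$ are in the same backward class. Since $(z_l,z_{l'})\in\Gamma_g$ for $g=g_{l'}g_l^{-1}$, Lemma \ref{graph} gives $g_{l'}g_l^{-1}\in\ang f$.
\end{proof}

\section{Further Analysis}

\subsection{Simplifying Assumptions}

We now suppose that $\bX$ is minimal and that the rank-$r$ representation is non-repeating. After deleting finitely many stages, we may assume that every $X_n$ is an infinite minimal subshift. No point of $X_n$ is then eventually periodic in either direction. In particular, distinct backward asymptotic points of $X_n$ lie in different orbits. Also, there is a bound $D$ on the lengths of runs of spacers in $X_0$, and the same bound holds in every $X_n$.

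Until Section \ref{passing} we fix $n$, put $Y=X_n$, and write $\spc$ for the spacer $L_n$. We regard the $W_{m,a}$ with $m\ge n$ as words over $\cP_n$. We may assume that all of them occur in $Y$, since an unused word can be replaced by one that is used. Pass to a subsequence of the stages $m$ along which, for each $a$, the suffixes of $W_{m,a}$ converge to a left-infinite word $u_a$ and the prefixes converge to a right-infinite word $v_a$. None of these limits is eventually periodic. The sequences
$$u_a.\spc^s v_b\qquad(1\le a,b\le r,\ 0\le s\le D)$$
are called {\em junctions}. Here the dot precedes coordinate $0$, and only $s=0$ is allowed if there is no spacer. Junctions need not belong to $Y$.

Call two one-sided infinite words {\em equivalent} if they become equal after a finite piece is deleted from each. Let $q^-$ and $q^+$ be the numbers of equivalence classes among the $u_a$ and among the $v_a$, respectively.

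\subsection{The Series $[x]$}

Let $\Lambda=\Q[t,t^{-1}]$, and let $F=\Q((t))$ be the field of formal Laurent series with finitely many terms of negative degree. Add a blank letter $\blank$ to the alphabet, and fix $\ell\ge1$. Let the vectors $e(w)$, for the words $w\ne\blank^\ell$ of length $\ell$, be the standard basis of a space $\Q^d$, and put $e(\blank^\ell)=0$. If $\rho$ is a left-infinite word, then $e(\rho)$ means $e$ of its last $\ell$ letters. For a two-sided sequence $x$, define the formal series
$$[x]=\sum_{j\in\Z}t^j\,e(x_{(-\infty,j]}).$$
Then $[\sigma x]=t^{-1}[x]$, and $[x]-[x']\in F^d$ whenever $x$ and $x'$ are backward asymptotic. For a finite word $W$, put $[W]=[\blank^\infty.W\blank^\infty]\in\Lambda^d$. For each junction, put
$$Q(a,s,b)=[u_a.\spc^sv_b]-[u_a.\blank^\infty]-t^s[\blank^\infty.v_b].$$
The coefficient of $t^j$ in $Q(a,s,b)$ vanishes unless $0\le j\le s+\ell-2$, so $Q(a,s,b)\in\Lambda^d$.

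Say that $m$ is {\em large for $\ell$} if each $W_{m,a}$ begins with the first $\ell$ letters of $v_a$ and ends with the last $\ell$ letters of $u_a$.

\begin{lemma}
\label{decomp}
Let $m$ be large for $\ell$. Write $y\in Y$ as $\cdots W_{m,a_i}\spc^{s_i}W_{m,a_{i+1}}\cdots$, where the $i$-th word occupies the coordinates $[p_i,p_i')$. Then
$$[y]=\sum_i t^{p_i}[W_{m,a_i}]+\sum_i t^{p_i'}Q(a_i,s_i,a_{i+1}).$$
\end{lemma}

\begin{proof}
Compare the coefficients of $t^j$ by looking at the window $(j-\ell,j]$. If the window lies inside the $i$-th word, then only the term $t^{p_i}[W_{m,a_i}]$ contributes on the right, and it contributes the correct vector. Otherwise, since the words have length at least $\ell$, there is a unique $i$ with $j\ge p_i'$ and $j-\ell+1<p_{i+1}$. Only the terms for the $i$-th word, the $(i+1)$-st word and the junction between them contribute. The contributions of the two words cancel the two subtracted series in $Q(a_i,s_i,a_{i+1})$. What remains is $e$ of the corresponding window of the junction, and this equals the window of $y$.
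\end{proof}

Let $J\subseteq F^d$ be the $F$-span of all the $Q(a,s,b)$, and let $H_m$ be the $F$-span of $J$ and the $r$ vectors $[W_{m,a}]$. Let $V(Y)$ be the space of locally constant functions $Y\to\Q$. It is a $\Lambda$-module, with $t\varphi=\varphi\circ\sigma^{-1}$. For each $y\in Y$, the map $\varphi\mapsto\varphi^y=\sum_j\varphi(\sigma^jy)t^j$ is $\Lambda$-linear.

\begin{lemma}
\label{span}
\begin{enumerate}
\item If $y,y'\in Y$ are backward asymptotic and $m$ is large for $\ell$, then $[y]-[y']\in H_m$.
\item The $\Lambda$-module $V(Y)$ has rank at most $r+r^2(D+1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma \ref{decomp}, if $c\in\Lambda^d$ is orthogonal to $H_m$, then $c\cdot[y]=0$ for every $y\in Y$. Since $H_m$ is spanned by vectors in $\Lambda^d$, so is its orthogonal complement in $F^d$. This proves (1).

Given finitely many $\varphi_i\in V(Y)$, choose $\ell$ so large that each is a $\Lambda$-linear combination of indicator functions of words of length $\ell$ ending at coordinate $0$. There are then $c_i\in\Lambda^d$ with $\varphi_i^y=c_i\cdot[y]$ for all $y\in Y$. Let $m$ be large for $\ell$. If there are more than $r+r^2(D+1)$ functions, then some nontrivial $\Lambda$-linear combination of the $c_i$ is orthogonal to all the $[W_{m,a}]$ and $Q(a,s,b)$. The same combination of the $\varphi_i$ vanishes on $Y$.
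\end{proof}

\subsection{The Series $\ang x$}

Let $\mathcal O$ be the union of the shift orbits of the junctions, of the sequences $u_a.\blank^\infty$ and $\blank^\infty.v_b$, and of finitely many points of $Y$. No sequence in $\mathcal O$ is periodic. The left tail of such a sequence either is $\blank^\infty$ or is not eventually periodic.

Choose one representative from each orbit, in such a way that representatives in the same backward class agree at all negative coordinates. For the orbit of $\blank^\infty.v_b$ take this sequence itself. For a representative $x$, put
$$\ang x=\sum_{j\ge0}t^j\,e(x_{(-\infty,j]})\in F^d,$$
and extend the notation to $\mathcal O$ by $\ang{\sigma^kx}=t^{-k}\ang x$.

If $x$ has left tail $\blank^\infty$, then $\ang x=[x]$. Suppose that $x,x'\in\mathcal O$ are backward asymptotic with any other left tail. By aperiodicity they are obtained from their representatives by the same shift, so $\ang x-\ang{x'}=[x]-[x']$. In particular,
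\begin{equation}
\label{Q}
Q(a,s,b)=\ang{u_a.\spc^sv_b}-\ang{u_a.\blank^\infty}-t^s\ang{\blank^\infty.v_b}.
\end{equation}

\begin{lemma}
\label{indep}
If $\ell$ is large enough, then the vectors $\ang x$, for the representatives $x$, are linearly independent over $F$.
\end{lemma}

\begin{proof}
List the representatives as $x^1,\dots,x^k$. If no earlier representative is in the backward class of $x^i$, put $j_i=0$ and $z_i=\ang{x^i}$. Otherwise, let $x'$ be an earlier representative in this class whose first disagreement with $x^i$ is as late as possible, say at coordinate $j_i\ge0$. Put $z_i=t^{-j_i}(\ang{x^i}-\ang{x'})$ and $\rho_i'=x'_{(-\infty,j_i]}$. In both cases let $\rho_i=x^i_{(-\infty,j_i]}$. Then $z_i$ is a power series, with constant term $e(\rho_i)$ or $e(\rho_i)-e(\rho_i')$.

We claim that $\rho_i$ is not of the form $x^{i'}_{(-\infty,j]}$ with $i'<i$ and $j\in\Z$. If it were, then $x^{i'}$ would be in the class of $x^i$. We would also have $j=j_i$, either by aperiodicity or by comparing the positions of the first non-blank letters. This contradicts the definition of $j_i$.

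So $\rho_i$ differs from $\rho_i'$ and from all $\rho_{i'},\rho'_{i'}$ with $i'<i$. Choose $\ell$ so large that distinct words among the $\rho_i$ and $\rho_i'$ have distinct suffixes of length $\ell$, none of them $\blank^\ell$. The constant terms of the $z_i$ are then triangular, hence independent over $\Q$. Therefore $z_1,\dots,z_k$ are independent over $F$, and so are $\ang{x^1},\dots,\ang{x^k}$.
\end{proof}

The next proposition is the heart of the argument.

\begin{proposition}
\label{count}
At most $r-q^+$ nontrivial backward classes of $Y$ contain a point that is not a shift of a junction.
\end{proposition}

\begin{proof}
Take $p$ such classes. In the $i$-th one, choose distinct backward asymptotic points $y_i,y_i'$ such that $y_i$ is not a shift of a junction. Include these points in $\mathcal O$, and fix $\ell$ as in Lemma \ref{indep}. Put $q=q^+$, and renumber so that $v_1,\dots,v_q$ are pairwise inequivalent. Let
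$$\lambda_i=\ang{y_i}-\ang{y_i'}=[y_i]-[y_i'],\qquad \mu_b=\ang{\blank^\infty.v_b}\qquad(1\le i\le p,\ 1\le b\le q).$$

We first show that these $p+q$ vectors are independent modulo $J$. Suppose that $\sum\alpha_i\lambda_i+\sum\beta_b\mu_b\in J$, and expand everything in the basis given by Lemma \ref{indep}. The basis vector belonging to the orbit of $y_i$ appears in $\lambda_i$. It appears in no other $\lambda_{i'}$, in no $\mu_b$ and, by (\ref{Q}), in no element of $J$. So $\alpha_i=0$.

For $b\le q$, put $\partial_b\ang x=t^k$ if $\sigma^kx$ is forward asymptotic to $\blank^\infty.v_b$, and $\partial_b\ang x=0$ if there is no such $k$. The integer $k$ is unique because $v_b$ is not eventually periodic, and the rule is consistent with $\ang{\sigma x}=t^{-1}\ang x$. By Lemma \ref{indep} it defines an $F$-linear functional on the span of the vectors $\ang x$. This functional takes the same value on the first and third terms of (\ref{Q}), apart from the sign, and vanishes on the second. So it vanishes on $J$. Since $\partial_b\mu_{b'}$ is $1$ for $b'=b$ and $0$ otherwise, we get $\beta_b=0$.

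Now $[W_{m,b}]\to\mu_b$ in the $t$-adic topology as $m\to\infty$. Independence modulo $J$ is expressed by the non-vanishing of a minor, which is an open condition. So for large $m$ the vectors
$$\lambda_1,\dots,\lambda_p,\ [W_{m,1}],\dots,[W_{m,q}]$$
are independent modulo $J$. By Lemma \ref{span} they all lie in $H_m$, and $\dim H_m/J\le r$. Hence $p+q\le r$.
\end{proof}

\begin{corollary}
\label{cor}
\begin{enumerate}
\item $N^-(Y)+N^+(Y)\le2r$.
\item If there is only one junction, then $N^-(Y)$ and $N^+(Y)$ are at most $r-1$.
\item If $r=1$ and $y,y'\in Y$ are distinct and backward asymptotic, then $y'$ is forward asymptotic to $\sigma^jy$ for some $j\ne0$.
\end{enumerate}
\end{corollary}

\begin{proof}
The junctions lie in at most $q^-$ backward classes, so $N^-(Y)\le r-q^++q^-$. Reversing time gives $N^+(Y)\le r-q^-+q^+$. Adding these inequalities proves (1).

For (2), note that every nontrivial class contains two orbits, so it contains a point that is not a shift of the junction. Since $q^-,q^+\ge1$, the proposition and its time reversal give the bound.

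For (3), the proposition shows that $y=\sigma^k(u_1.\spc^sv_1)$ and $y'=\sigma^{k'}(u_1.\spc^{s'}v_1)$ for some $k,k',s,s'$. Since $u_1$ is not eventually periodic, $k=k'$. Hence $s\ne s'$, and we take $j=s-s'$.
\end{proof}

\subsection{Passing to $\bX$}
\label{passing}

We have not assumed that $\bX$ is a subshift, so two more steps are needed.

\begin{lemma}
\label{transfer}
Finitely many distinct nontrivial backward classes of $\bX$ project to distinct nontrivial backward classes of $X_n$, for all large $n$.
\end{lemma}

\begin{proof}
Distinct backward asymptotic points have distinct names at all large stages, so a nontrivial class stays nontrivial. Suppose that the stage-$n$ names of $x$ and $f^{j_n}(y)$ are backward asymptotic for infinitely many $n$. Then so are their stage-$0$ names, and aperiodicity forces $j_n$ to be a constant $j$. So $x$ is backward asymptotic to $f^j(y)$.
\end{proof}

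\begin{lemma}
\label{exists}
The system $\bX$ has a nontrivial backward class.
\end{lemma}

\begin{proof}
Regard the modules $V_n=V(X_n)$ as an increasing chain of modules of functions on $\bX$. Their ranks are bounded, by Lemma \ref{span}. Fix an $n$ for which the rank is maximal. Then every $\varphi\in\bigcup_kV_k$ satisfies $P\varphi\in V_n$ for some nonzero $P\in\Lambda$.

Every infinite subshift contains two distinct backward asymptotic points. So for each $m\ge n$ there are $x_m,y_m\in\bX$ whose stage-$m$ names are distinct and backward asymptotic. The map $\lambda_m(\varphi)=\varphi^{x_m}-\varphi^{y_m}$ from $V_m$ to $F$ is $\Lambda$-linear and nonzero. Hence it is nonzero on $V_n$, and the stage-$n$ names of $x_m$ and $y_m$ differ. Shift the pair so that they first differ at coordinate $0$.

Fix $\varphi\in V_k$, and let $\psi=P\varphi\in V_n$ with $P\ne0$. The function $\psi$ depends on finitely many coordinates of the stage-$n$ name, so the order in $t$ of $\lambda_m(\psi)$ is bounded below independently of $m$. The same is then true of $\lambda_m(\varphi)=P^{-1}\lambda_m(\psi)$, for $m\ge\max(k,n)$. So if $(x,y)$ is a limit point of the pairs $(x_m,y_m)$, then $\varphi(f^j(x))=\varphi(f^j(y))$ for all sufficiently negative $j$. Thus $x$ and $y$ are backward asymptotic. Their stage-$n$ names differ at $0$, so they lie in different orbits.
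\end{proof}

Applied to $f^{-1}$, both lemmas give the corresponding statements for forward classes.

\section{Proof of the Main Theorem}

We begin with Theorem \ref{classes}.

\begin{proof}
The group $C(f)$ permutes the nontrivial backward classes, and by Lemma \ref{exists} there is at least one. By minimality and Lemma \ref{graph}, the stabilizer of each class is $\ang f$. So $[C(f):\ang f]\le N^-$, and similarly $[C(f):\ang f]\le N^+$. Lemma \ref{transfer} and Corollary \ref{cor}(1) give $N^-+N^+\le2r$.

Suppose that the topological rank is $K\ge2$, and use the representation by Kakutani--Rokhlin partitions. It is non-repeating, since odometers have topological rank 1. The bases shrink to a point, and the tops shrink to its preimage. So for each $n$ all the $v_a$ coincide and all the $u_a$ coincide. As there is no spacer, there is only one junction. Corollary \ref{cor}(2) and Lemma \ref{transfer} give $N^\pm\le K-1$.
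\end{proof}

We now give the proof of Theorem \ref{main}.

\begin{proof}
Suppose first that $X$ has an isolated point $x$. By transitivity, the orbit of $x$ is dense and contains all isolated points. Each $g\in C(f)$ sends $x$ to some $f^j(x)$, and so equals $f^j$. We may therefore assume that $X$ has no isolated points. If $\bX$ is not minimal, Proposition \ref{nonminimal} applies. This settles (b), and we assume from now on that $\bX$ is minimal. Case (a) follows from Theorem \ref{classes}.

Assume (c). Let $g\in C(f)$, and suppose that $(x,y),(x,y')\in\Gamma_g$. Let $Z$ be a nonempty closed invariant subset of the orbit closure of $(y,y')$. Its preimage in the orbit closure of $(x,y,y')$ is nonempty, closed and invariant. By minimality, this preimage contains a triple whose first coordinate lies in $X$. By Lemma \ref{graph}(1), the other two coordinates of that triple are equal, so $Z$ meets the diagonal. Thus $y$ and $y'$ are syndetically proximal, and $y=y'$.

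It follows that $\Gamma_g$ is the graph of a continuous extension of $g$ to $\bX$. The same holds for $g^{-1}$. So $C(f)$ embeds in the centralizer of $f$ in Homeo$(\bX)$, and case (a) applied to $\bX$ gives the bound.

Finally, assume that $r=1$. We show that (c) holds. If it fails, then projecting to a large stage gives distinct syndetically proximal points $y,y'$ of an infinite subshift $X_n$. The backward limit set of $(y,y')$ meets the diagonal. So to the left of a coordinate where they differ, $y$ and $y'$ agree on arbitrarily long intervals. Shift the first disagreement after such an interval to coordinate $0$, and pass to a limit. This gives distinct backward asymptotic points $z,z'$ with $(z,z')$ in the orbit closure of $(y,y')$. By Corollary \ref{cor}(3), the forward limit set of $(z,z')$ lies in the graph of $\sigma^j$ for some $j\ne0$. This graph misses the diagonal, which is a contradiction.
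\end{proof}

\section{Examples}

In this section we prove Theorem \ref{sharp}.

\subsection{The Bounds Are Attained}

Let $U_0=0$ and $U_{m+1}=U_mU_m1U_m1^{c_m}U_m$, where either $c_m=0$ for all $m$ or $c_m=m$ for all $m$. For $i\in\Z/r\Z$, obtain $U_m^i$ from $U_m$ by giving each $0$ the label $i+j$ modulo $r$, where $j$ is its position. Let $X$ be the subshift generated by the words $U_m^i$. It has a rank-$r$ representation with spacer $1$.

With $h=|U_m|$, the word $U_{m+1}^i$ contains $U_m^i$, $U_m^{i+h}$ and $U_m^{i+2h+1}$. Since $h$ and $2h+1$ are coprime, adding $\{0,h,2h+1\}$ to a nonempty proper subset of $\Z/r\Z$ enlarges it. So $U_{m+r}^i$ contains every $U_m^{i'}$, and $X$ is transitive. It is infinite, because $U_m^i$ can be followed both by $1$ and by another letter. Adding $1$ to all labels is an automorphism of order $r$, and $\sigma$ has infinite order. So the index is at least $r$.

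If $c_m=m$, then $X$ contains a fixed point, and (a) and (b) hold. If $c_m=0$, then $X$ is minimal, and Theorem \ref{classes} forces $N^-=N^+=r$. In this case (c) holds too. Indeed, erasing the labels maps $X$ onto an infinite minimal subshift with a rank-1 representation, which satisfies (c) by the proof of case (d). Two distinct points with the same image differ by a constant change of labels, so their orbits stay apart.

Spacers are not needed for equality. For $r\ge2$, the primitive substitution $i\mapsto i\,i\,(i+1)$ on $\Z/r\Z$ generates a minimal subshift of alphabet rank at most $r$. It is infinite, since each iterated image of $i$ can be followed both by $i$ and by $i+1$. Adding $1$ to all letters again shows that the index is $r$.

For topological rank, put $k=K-1$. Let $(X,\sigma)$ be a Sturmian system, viewed as the rotation by $\alpha$ of a circle in which each point of $\Z\alpha$ is split in two, and let $f=\sigma^k$. Then $f$ is minimal, and $[C(f):\ang f]\ge k$. The rotation by $k\alpha$ has the usual nested two-column Kakutani--Rokhlin partitions. Their levels are arcs with endpoints in $\Z k\alpha$, and their bases shrink to the right-hand copy of $0$. At each stage, split the columns along the $f$-orbit segments through $\alpha,2\alpha,\dots,(k-1)\alpha$. This adds at most $k-1$ columns. None of these points is in the $f$-orbit of $0$, so the segments exhaust their orbits as the stage grows. The new partitions are therefore nested and generate the topology of $X$. So $f$ has topological rank at most $K$. By Theorem \ref{classes}, the rank is exactly $K$, and $N^-=N^+=[C(f):\ang f]=K-1$.

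\subsection{An Uncountable Centralizer in Rank 2}

Put $h_{-1}=h_0=1$. At stage $n$ there are two tiles: $A_n$, of length $h_n$, and $S_n$, of length $h_{n-1}$. Suppose that $h_n$ and $h_{n-1}$ are coprime. Choose $M_n\ge n+20$, coprime to $h_n$, so large that the set
\begin{equation}
\label{returns}
\{ih_n+j(5h_n+h_{n-1}):0\le i,j<M_n\}
\end{equation}
contains $n$ consecutive integers. Subdivide the next tiles by
$$A_{n+1}=A_n^{M_n}(S_nA_n^5)^{M_n},\qquad S_{n+1}=A_n.$$
Then $h_{n+1}=M_n(6h_n+h_{n-1})$ is coprime to $h_n$.

Let $Y$ be the compact space of sequences $\xi=(\xi_n)_{n\ge0}$ in which $\xi_n$ is a tiling of $\Z$ by $A_n$ and $S_n$, obtained by subdividing $\xi_{n+1}$. The shift $\sigma$ acts on $Y$. In every $\xi_n$ the tiles $S_n$ occur with bounded gaps, and consecutive ones are separated by at least five tiles $A_n$. Let $\cP_n$ record which tile of $\xi_n$ covers $0$, and the position of $0$ in it. This is a rank-2 representation without spacers.

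Any finite piece of a point lies within two adjacent tiles of some stage $m$, and each possible pair of adjacent tiles occurs in $A_{m+1}$. So $Y$ is minimal. For the same reason, every nonempty open set contains, for all large $n$, an element of $\cP_n$ corresponding to a position in $A_n$. Each number in (\ref{returns}) is the distance between two tiles $A_n$ inside $A_{n+1}$. Hence, for nonempty open $U$ and $V$, the set $\{k:\sigma^kU\cap V\ne\emptyset\}$ contains arbitrarily long intervals. By minimality it also has bounded gaps. So any two such sets intersect, and $Y$ is weakly mixing. In particular, the representation is non-repeating.

Say that two stage-$n$ tilings are {\em $c$-close} if the left endpoints of their tiles $S_n$ can be listed in increasing order as $(p_i)_{i\in\Z}$ and $(p_i+e_ih_n)_{i\in\Z}$, with integers $|e_i|\le c$.

\begin{claim}
If $k=\sum_{n=m+1}^j\epsilon_nh_n$ with all $\epsilon_n\in\{-1,0,1\}$, then $\xi_m$ and $(\sigma^k\xi)_m$ are $1$-close for every $\xi\in Y$.
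\end{claim}

\begin{proof}
We use induction on $j-m$, the case $j=m$ being trivial. Write $k=\epsilon_{m+1}h_{m+1}+k'$. By induction, $\xi_{m+1}$ and $(\sigma^{k'}\xi)_{m+1}$ are $1$-close. So $\xi_{m+1}$ and $(\sigma^k\xi)_{m+1}$ are $2$-close. That is, the second tiling is obtained from the first by moving each tile $S_{m+1}$ past at most two tiles $A_{m+1}$. Consecutive tiles $S_{m+1}$ are separated by at least five tiles, so no tile $A_{m+1}$ is passed twice. Each tile $A_{m+1}$ therefore moves by $0$ or $\pm h_m$, and the order of these tiles is preserved. Every tile $S_m$ lies inside a tile $A_{m+1}$, and the claim follows.
\end{proof}

Let $d_n(\xi)$ be the distance from $0$ to the nearest left endpoint of a tile $S_n$ of $\xi_n$, divided by $h_n$. This is a locally constant function on $Y$. Write $\xi\equiv_n\eta$ if the $\cP_n$-names of $\xi$ and $\eta$ agree on $[-h_n,h_n]$.

\begin{fact}
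If $\xi_n$ and $\eta_n$ are $1$-close, then $|d_n(\xi)-d_n(\eta)|\le1$. If also $d_n(\xi)\ge4$, then $\xi\equiv_n\eta$.
\end{fact}

The first assertion is immediate. For the second, both tilings cover $[-h_n,h_n]$ by tiles $A_n$, and their first tiles $S_n$ to the right of $0$ start at congruent positions modulo $h_n$.

Now put
$$X=\{\xi\in Y:\sup_nd_n(\xi)=\infty\},\qquad f=\sigma|_X.$$
The set $X$ is an invariant $G_\delta$. For each $c$, the open set $\bigcup_n\{d_n>c\}$ contains arbitrarily long orbit segments, so it is dense by minimality. Hence $X$ is a dense Polish subspace of $Y$. It follows that $f$ is minimal and weakly mixing and has a non-repeating rank-2 representation.

For $\epsilon\in\{-1,0,1\}^\N$, put $k_j=\sum_{n\le j}\epsilon_nh_n$, so that $|k_j|\le2h_j$. By Claim 1 and Fact 3, for all $j\ge m$ we have $d_m(\sigma^{k_j}\xi)\ge d_m(\xi)-3$, and
\begin{equation}
\label{cauchy}
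\sigma^{k_j}\xi\equiv_m\sigma^{k_m}\xi\qquad\text{if }d_m(\xi)\ge6.
\end{equation}
Each $\xi\in X$ lies in the open set $\{d_m\ge6\}$ for infinitely many $m$. So $g_\epsilon(\xi)=\lim_j\sigma^{k_j}\xi$ exists and depends continuously on $\xi\in X$. Since $d_m(g_\epsilon(\xi))\ge d_m(\xi)-3$, the map $g_\epsilon$ sends $X$ into $X$. It commutes with $f$.

For $i,j\ge m$, Claim 1 also applies to $k_j-k_i$. So $\sigma^{-k_i}\sigma^{k_j}\xi\equiv_m\xi$ whenever $d_m(\xi)\ge4$. Letting $j\to\infty$ and then $i\to\infty$, we see that $g_{-\epsilon}g_\epsilon$ is the identity. The same holds with $\epsilon$ and $-\epsilon$ exchanged, so $g_\epsilon\in C(f)$.

It remains to check that distinct $\epsilon,\epsilon'\in\{0,1\}^\N$ give distinct maps. Suppose that they first differ at $n$, put $m=n+1$, and let $k'_m$ be the partial sum belonging to $\epsilon'$. Since $M_m\ge20$, we can choose $\xi\in X$ with $d_m(\xi)\ge6$. The coordinates $k_m$ and $k_m'$ lie in the same run of tiles $A_m$ of $\xi_m$, and $k_m-k_m'\equiv\pm h_n\not\equiv0\pmod{h_m}$. By (\ref{cauchy}), the points $g_\epsilon(\xi)$ and $g_{\epsilon'}(\xi)$ lie in different elements of $\cP_m$. Thus $C(f)$ is uncountable, and the proof of Theorem \ref{sharp} is complete.

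\end{document}
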